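\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for $L^\infty$-conductivities]{A short proof of uniqueness in the fractional Calder\'on problem with $L^\infty$-conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zimmermann recently showed that a uniformly elliptic coefficient $\gamma\in L^\infty(\R^n)$ in the fractional conductivity equation is determined by the Dirichlet-to-Neumann map on any nonempty open subset of the exterior, for all $n\geq1$ and $0<s<1$. We give a short, elementary proof of their theorem.

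On a ball away from the domain, the Dirichlet-to-Neumann map differs from the energy form by a form that is bounded on $L^1\times L^1$. Concentrating test functions therefore recover both $\gamma$ in the ball and the potential generated there by the values of $\gamma^{1/2}$ outside the ball. A moment argument going back to M.~Riesz recovers $\gamma$ from this potential. The proof uses no comparison of solutions, no Caffarelli--Silvestre extension and no Carleman estimate. It also gives a procedure for reconstructing $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's problem \cite{Cal80} is to find the coefficient of the equation $\operatorname{div}(\gamma\nabla u)=0$ from its \emph{Dirichlet-to-Neumann (DN) map}. Uniqueness holds for smooth conductivities in dimensions $n\geq3$ \cite{SU87} and for bounded measurable ones in the plane \cite{AP06}. Ghosh, Salo and Uhlmann \cite{GSU20} solved a nonlocal version, for the fractional Schr\"odinger equation. Their main tool was the \emph{unique continuation property} (UCP) of the fractional Laplacian: a function $u\in H^r(\R^n)$ with $u=(-\Delta)^su=0$ in a nonempty open set is zero.

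This note concerns the \emph{fractional conductivity equation}, whose inverse problem was introduced by Covi \cite{Cov20}. Let $n\geq1$ and $0<s<1$, let $\Omega\subset\R^n$ be bounded and open, and put $\Omega_e=\R^n\setminus\overline\Omega$. A conductivity $\gamma\in L^\infty(\R^n)$ is \emph{uniformly elliptic} if
\begin{equation}\label{eq:elliptic}
0<\lambda_0\leq\gamma\leq\lambda_1<\infty\qquad\text{a.e. in }\R^n
\end{equation}
for some constants $\lambda_0,\lambda_1$. We write
\[
a=\gamma^{1/2},\qquad k(h)=c_{n,s}|h|^{-n-2s},
\]
where $c_{n,s}>0$ is the normalizing constant of $(-\Delta)^s$. The energy form on $H^s(\R^n)$ is
\begin{equation}\label{eq:form}
B^s_\gamma(u,v)=\frac12\iint_{\R^n\times\R^n}a(x)a(y)k(x-y)\,(u(x)-u(y))(v(x)-v(y))\,dx\,dy.
\end{equation}

Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Every $v\in\widetilde H^s(\Omega)$ vanishes a.e.\ outside $\Omega$. Keeping in \eqref{eq:form} only the pairs with exactly one point in $\Omega$, we get the Poincar\'e inequality
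\begin{equation}\label{eq:poincare}
B^s_\gamma(v,v)\geq\lambda_0\int_\Omega v(y)^2\int_{\R^n\setminus\Omega}k(x-y)\,dx\,dy\geq c_\Omega\|v\|_{L^2}^2,
\end{equation}
where $c_\Omega=\lambda_0\int_{|h|>d}k(h)\,dh>0$ for any fixed $d>\diam\Omega$. So $B^s_\gamma$ is bounded and coercive on $\widetilde H^s(\Omega)$. By the Lax--Milgram theorem, each $f\in H^s(\R^n)$ determines a unique $u_f\in H^s(\R^n)$ with
\begin{equation}\label{eq:solution}
u_f-f\in\widetilde H^s(\Omega),\qquad B^s_\gamma(u_f,v)=0\quad\text{for all }v\in\widetilde H^s(\Omega).
\end{equation}
This is the weak solution with exterior value $f$, and the DN map is given by
\[
\langle\Lambda^s_\gamma f,g\rangle=B^s_\gamma(u_f,g).
\]
The measurements on an open set $W\subset\Omega_e$ are these numbers for $f,g\in C_c^\infty(W)$.

Uniqueness from such measurements was proved by Covi, Railo and Zimmermann \cite{CRZ22} and by Railo and Zimmermann \cite{RZ24} under Sobolev regularity assumptions on $a-1$. Those assumptions allow a Liouville reduction to the fractional Schr\"odinger equation. The case of bounded measurable conductivities was posed in \cite[Question~1.10]{RZ24} and settled by Uhlmann and Zimmermann \cite{UZ26}.

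\subsection{Main contribution}

We give a new proof of the theorem of Uhlmann and Zimmermann \cite[Theorem~3.5]{UZ26} in its full generality (Theorem~\ref{thm:main}): if two uniformly elliptic conductivities $\gamma_1,\gamma_2\in L^\infty(\R^n)$ give the same measurements on a nonempty open set $W\subset\Omega_e$, then
\[
\gamma_1=\gamma_2\qquad\text{a.e. in }\R^n.
\]

The proof in \cite{UZ26} first shows that $\gamma_1=\gamma_2$ in $W$. It then applies the UCP of \cite{GSU20} to show that the weighted solutions $a_1u_1^f$ and $a_2u_2^f$ coincide, and deduces that $(-\Delta)^s(a_1-a_2)=0$ in an open subset of $W$. A second UCP, proved there for functions with weighted integrable tails, completes the argument. Both UCPs are obtained from the Caffarelli--Silvestre extension \cite{CS07} and R\"uland's boundary unique continuation theorem \cite{Rul15}.

Our observation is that the identity $(-\Delta)^s(a_1-a_2)=0$ can be read directly from the DN maps, with the test functions that already give $\gamma_1=\gamma_2$ in $W$. This removes the comparison of solutions and the first UCP. What is needed of the second UCP follows from a one-line differential identity and polynomial approximation. Beyond calculus and basic integration theory, we use only the theorems of Lax--Milgram, of Lebesgue on differentiation, and of Weierstrass.

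The argument treats one conductivity at a time. It therefore gives a global reconstruction procedure in the $L^\infty$ class (Corollary~\ref{cor:reconstruction}), which was left open in \cite{UZ26}. It also reproves the UCP of that paper (Corollary~\ref{cor:ucp}).

Several ingredients come from earlier work. Exterior determination by concentrating data is due to \cite{CRZ22,RZ24}, and to \cite{UZ26} at Lebesgue points. Lemma~\ref{lem:L1} is an $L^1$ version of the exterior energy estimate \cite[Lemma~3.1]{RZ24}. Lin \cite{Lin26} splits the DN map into a direct kernel and an interior correction in order to recover translation invariant stable kernels. For more regular conductivities, Dwivedi, Railo and Rupp \cite{DRR26} recover $(-\Delta)^s(a-1)$ on an exterior set from overlapping measurements, after a Liouville reduction and the recovery of the interior potential. Finally, the method of Lemma~\ref{lem:moments}, by Kelvin transform and moments, is that of M.~Riesz \cite{Rie38}; see \cite[Remark~4.2]{GSU20} and \cite[Lemma~3.5.4]{Isa90}. The versions closest to ours are those of Ilmavirta and M\"onkk\"onen \cite{IM20} and of Berger and Schilling \cite[Section~2]{BS26}. None of these results is assumed below.

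\subsection{Idea of the proof}

Fix a ball $U\Subset W$. For $f\in C_c^\infty(U)$ we show that
\begin{equation}\label{eq:idea}
\langle\Lambda^s_\gamma f,f\rangle=E_\gamma(f)+\int_U a\,T_\gamma\,f^2\,dx+O\bigl(\|f\|_{L^1}^2\bigr),
\end{equation}
where the \emph{local energy} $E_\gamma$ and the \emph{tail} $T_\gamma$ are
\begin{align}
E_\gamma(f)&=\frac12\iint_{U\times U}a(x)a(y)k(x-y)\,(f(x)-f(y))^2\,dx\,dy,\label{eq:E}\\
T_\gamma(x)&=\int_{\R^n\setminus U}k(x-y)\,a(y)\,dy,\qquad x\in U.\label{eq:T}
\end{align}

If $f$ is a bump of height one and width $\rho\ll1$, the three terms in \eqref{eq:idea} have the orders
\[
\rho^{n-2s}\gg\rho^{n}\gg\rho^{2n}.
\]
The first scale determines $\gamma$ in $U$, and hence the whole of $E_\gamma$. Once $E_\gamma$ is subtracted, the second scale determines $T_\gamma$. The equation in $\Omega$ affects only the third scale. It is essential here to use the $L^1$ norm: the $L^2$ estimate of \cite[Lemma~3.1]{RZ24} gives an error $O(\rho^n)$, which is as large as the tail term.

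It remains to recover $a$ outside $U$ from $T_\gamma$. The derivatives of $T_\gamma$ at the center of $U$ give all moments of the Kelvin transform of $a|_{\R^n\setminus U}$. This transform is integrable and compactly supported, so its moments determine it.

\subsection{Notation}

All coefficients and test functions are real-valued, and norms without a specified domain are taken over $\R^n$. We write $B_r$ for the open ball of radius $r$ centered at $0$, and $A\Subset A'$ if $\overline A$ is a compact subset of the open set $A'$. The standard basis of $\R^n$ is $e_1,\dots,e_n$. As in \cite{UZ26}, $L_s$ is the space of measurable functions $g$ with
\[
\int_{\R^n}\frac{|g(y)|}{1+|y|^{n+2s}}\,dy<\infty.
\]
It contains $L^\infty(\R^n)$.

We fix a representative of $\gamma$ satisfying \eqref{eq:elliptic} everywhere. A point $x_0$ is a \emph{Lebesgue point} of $a$ if
\begin{equation}\label{eq:lebesgue}
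a(x_0+\rho\,\cdot)\to a(x_0)\quad\text{in }L^1(B_1)\quad\text{as }\rho\downarrow0.
\end{equation}
By Lebesgue's differentiation theorem, almost every point has this property.

\section{The proof for \texorpdfstring{$n\geq1$, $0<s<1$}{all n and s}}

In the first two subsections, $\gamma$ satisfies \eqref{eq:elliptic} and $U\Subset\Omega_e$ is a fixed open ball.

Suppose that $u,v\in H^s(\R^n)$ vanish a.e.\ outside two sets at positive distance from each other. Then $(u(x)-u(y))(v(x)-v(y))=-u(x)v(y)-u(y)v(x)$ a.e., and by symmetry
\begin{equation}\label{eq:separated}
B^s_\gamma(u,v)=-\iint_{\R^n\times\R^n}a(x)a(y)k(x-y)\,u(x)v(y)\,dx\,dy.
\end{equation}
The integral converges absolutely because $k$ is integrable away from the origin.

\subsection{An \texorpdfstring{$L^1$}{L1} estimate for the DN map}

We first bound the effect of the equation in $\Omega$ on the measurements.

\begin{lemma}[$L^1$ estimate]\label{lem:L1}
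There is a constant $C>0$ such that
\[
\bigl|\langle\Lambda^s_\gamma f,g\rangle-B^s_\gamma(f,g)\bigr|\leq C\|f\|_{L^1}\|g\|_{L^1}\qquad\text{for all }f,g\in C_c^\infty(U).
\]
\end{lemma}

\begin{proof}
Let $\delta=\dist(U,\Omega)>0$ and $M=\lambda_1\|k\|_{L^2(\R^n\setminus B_\delta)}<\infty$. By \eqref{eq:separated} and the Cauchy--Schwarz inequality in $y$,
\begin{equation}\label{eq:cross}
|B^s_\gamma(g,v)|\leq M\|g\|_{L^1}\|v\|_{L^2}\qquad\text{for all }g\in C_c^\infty(U),\ v\in\widetilde H^s(\Omega).
\end{equation}
Take $v=u_f-f$. Then \eqref{eq:poincare}, \eqref{eq:solution} and \eqref{eq:cross} give
\[
c_\Omega\|v\|_{L^2}^2\leq B^s_\gamma(v,v)=-B^s_\gamma(f,v)\leq M\|f\|_{L^1}\|v\|_{L^2},
\]
so $\|v\|_{L^2}\leq c_\Omega^{-1}M\|f\|_{L^1}$. Since $\langle\Lambda^s_\gamma f,g\rangle-B^s_\gamma(f,g)=B^s_\gamma(g,v)$, the claim follows from \eqref{eq:cross} with $C=M^2/c_\Omega$.
\end{proof}

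\subsection{Exterior determination of the conductivity and its tail}

Choose nonnegative $\varphi,\psi\in C_c^\infty(B_1)$ with disjoint supports, normalized by
\[
\int\varphi^2\,dx=1,\qquad\iint k(x-y)\varphi(x)\psi(y)\,dx\,dy=1.
\]
For $x_0\in U$ set $\varphi_\rho(x)=\varphi((x-x_0)/\rho)$ and $\psi_\rho(x)=\psi((x-x_0)/\rho)$. These functions belong to $C_c^\infty(U)$ for small $\rho>0$. Recall $E_\gamma$ and $T_\gamma$ from \eqref{eq:E} and \eqref{eq:T}. The tail $T_\gamma$ is continuous in $U$ by dominated convergence.

\begin{lemma}[Exterior determination at two scales]\label{lem:exterior}
If $x_0\in U$ is a Lebesgue point of $a$, then
\begin{align}
\gamma(x_0)&=-\lim_{\rho\downarrow0}\rho^{2s-n}\langle\Lambda^s_\gamma\varphi_\rho,\psi_\rho\rangle,\label{eq:first}\\
a(x_0)T_\gamma(x_0)&=\lim_{\rho\downarrow0}\rho^{-n}\bigl(\langle\Lambda^s_\gamma\varphi_\rho,\varphi_\rho\rangle-E_\gamma(\varphi_\rho)\bigr).\label{eq:second}
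\end{align}
\end{lemma}

\begin{proof}
The $L^1$ norms of $\varphi_\rho$ and $\psi_\rho$ are $O(\rho^n)$. By Lemma~\ref{lem:L1}, replacing the DN pairing by $B^s_\gamma$ causes an error $O(\rho^{2n})$, which affects neither limit.

By \eqref{eq:separated} and a change of variables,
\[
-\rho^{2s-n}B^s_\gamma(\varphi_\rho,\psi_\rho)=\iint_{B_1\times B_1}a(x_0+\rho x)\,a(x_0+\rho y)\,k(x-y)\varphi(x)\psi(y)\,dx\,dy.
\]
The function $k(x-y)\varphi(x)\psi(y)$ is bounded and has integral one. By \eqref{eq:lebesgue}, the product $a(x_0+\rho x)a(x_0+\rho y)$ tends to $a(x_0)^2$ in $L^1(B_1\times B_1)$. This proves \eqref{eq:first}.

Next let $f\in C_c^\infty(U)$. In the integral defining $B^s_\gamma(f,f)$, the set $U\times U$ contributes $E_\gamma(f)$. Each of $U\times U^c$ and $U^c\times U$ contributes $\frac12\int_UaT_\gamma f^2\,dx$, and $U^c\times U^c$ contributes nothing. Hence
\[
\rho^{-n}\bigl(B^s_\gamma(\varphi_\rho,\varphi_\rho)-E_\gamma(\varphi_\rho)\bigr)=\int_{B_1}a(x_0+\rho x)\,T_\gamma(x_0+\rho x)\,\varphi(x)^2\,dx.
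\]
By \eqref{eq:lebesgue} and the continuity of $T_\gamma$, this tends to $a(x_0)T_\gamma(x_0)$, which proves \eqref{eq:second}.
\end{proof}

\subsection{Unique continuation by moments}

The next lemma shows that a function outside a ball is determined by its tail.

\begin{lemma}[Injectivity of the tail]\label{lem:moments}
Let $r>0$ and $g\in L_s$. If
\[
\int_{|y|\geq r}\frac{g(y)}{|x-y|^{n+2s}}\,dy=0\qquad\text{for a.e. }x\in B_r,
\]
then $g=0$ a.e.\ in $\R^n\setminus B_r$.
\end{lemma}

\begin{proof}
For $\beta\in\N_0^n$ put $p=p(\beta)=n+2s+2|\beta|$ and
\begin{equation}\label{eq:F}
F_\beta(x)=\int_{|y|\geq r}\frac{y^\beta g(y)}{|x-y|^{p}}\,dy,\qquad x\in B_r.
\end{equation}
If $|x|\leq r'<r\leq|y|$, then $|x-y|\geq(1-r'/r)|y|$. So, locally uniformly in $x$, the integrand and each of its $x$-derivatives are bounded by a multiple of the integrable function $|g(y)||y|^{-n-2s}$. Thus $F_\beta$ is smooth and may be differentiated under the integral sign. Now
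\begin{align*}
\partial_{x_j}|x-y|^{-p}&=p\,(y_j-x_j)\,|x-y|^{-p-2},\\
\Delta_x|x-y|^{-p}&=p\,(p+2-n)\,|x-y|^{-p-2},
\end{align*}
and $p+2-n>0$. Writing $y_j=(y_j-x_j)+x_j$, we obtain
\begin{equation}\label{eq:recursion}
F_{\beta+e_j}=\frac1p\,\partial_jF_\beta+\frac{x_j}{p\,(p+2-n)}\,\Delta F_\beta\qquad\text{in }B_r.
\end{equation}
By hypothesis and continuity, $F_0=0$ in $B_r$. By induction, every $F_\beta$ vanishes in $B_r$.

Set $x=0$ in \eqref{eq:F} and substitute $y=z/|z|^2$, so that $dy=|z|^{-2n}dz$. This gives
\begin{equation}\label{eq:kelvin}
F_\beta(0)=\int_{B_{1/r}}z^\beta G(z)\,dz,\qquad G(z)=|z|^{2s-n}g\Bigl(\frac z{|z|^2}\Bigr).
\end{equation}
The same substitution shows that $\|G\|_{L^1(B_{1/r})}=\int_{|y|\geq r}|g(y)||y|^{-n-2s}dy<\infty$. Since $G$ annihilates all polynomials, it annihilates $C(\overline{B_{1/r}})$ by the Weierstrass theorem. Hence $G=0$ a.e.\ in $B_{1/r}$, that is, $g=0$ a.e.\ outside $B_r$.
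\end{proof}

\subsection{Uniqueness of \texorpdfstring{$L^\infty$}{bounded} conductivities}

We now combine Lemmas~\ref{lem:exterior} and~\ref{lem:moments}.

\begin{theorem}[Uniqueness, {\cite[Theorem~3.5]{UZ26}}]\label{thm:main}
Let $n\geq1$ and $0<s<1$. Let $\Omega\subset\R^n$ be bounded and open, and let $W\subset\Omega_e$ be nonempty and open. If $\gamma_1,\gamma_2\in L^\infty(\R^n)$ are uniformly elliptic and
\[
\langle\Lambda^s_{\gamma_1}f,g\rangle=\langle\Lambda^s_{\gamma_2}f,g\rangle\qquad\text{for all }f,g\in C_c^\infty(W),
\]
then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{theorem}

\begin{proof}
Put $a_j=\gamma_j^{1/2}$. After a translation we may take $U=B_r\Subset W$. Almost every point of $U$ is a Lebesgue point of both $a_1$ and $a_2$, so \eqref{eq:first} gives $a_1=a_2$ a.e.\ in $U$. In particular $E_{\gamma_1}=E_{\gamma_2}$. Now \eqref{eq:second} and $a_1=a_2>0$ give $T_{\gamma_1}=T_{\gamma_2}$ a.e.\ in $U$, that is,
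\[
\int_{|y|\geq r}\frac{a_1(y)-a_2(y)}{|x-y|^{n+2s}}\,dy=0\qquad\text{for a.e. }x\in B_r.
\]
Lemma~\ref{lem:moments}, applied to the bounded function $a_1-a_2$, shows that $a_1=a_2$ a.e.\ outside $U$ as well.
\end{proof}

\section{Consequences of the proof}

The results of this section are not needed for Theorem~\ref{thm:main}.

\subsection{UCP for the fractional Laplacian in \texorpdfstring{$L_s$}{Ls}}

For $g\in L_s$, the distribution $(-\Delta)^sg$ acts on $\eta\in C_c^\infty(\R^n)$ by $\eta\mapsto\int g\,(-\Delta)^s\eta\,dy$.

\begin{corollary}[UCP in $L_s$, {\cite[Theorem~3.1]{UZ26}}]\label{cor:ucp}
Let $g\in L_s$ and let $V\subset\R^n$ be nonempty and open. If $g=0$ a.e.\ in $V$ and $(-\Delta)^sg=0$ in $V$ in the sense of distributions, then $g=0$ a.e.\ in $\R^n$.
\end{corollary}

\begin{proof}
Since $L_s$ is translation invariant, we may assume that $B_r\subset V$. For $\eta\in C_c^\infty(B_r)$ and $|y|\geq r$ we have $(-\Delta)^s\eta(y)=-\int k(x-y)\eta(x)\,dx$. With $F_0$ as in \eqref{eq:F}, Fubini's theorem gives
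\[
0=\int_{|y|\geq r}g\,(-\Delta)^s\eta\,dy=-c_{n,s}\int_{B_r}\eta F_0\,dx.
\]
So $F_0=0$ in $B_r$, and Lemma~\ref{lem:moments} applies.
\end{proof}

\subsection{Reconstruction of \texorpdfstring{$L^\infty$}{bounded} conductivities}

We use the convention $\widehat G(\xi)=\int e^{-i\xi\cdot z}G(z)\,dz$.

\begin{corollary}[Reconstruction]\label{cor:reconstruction}
Let $\gamma$ be uniformly elliptic and let $U=B_r\Subset\Omega_e$. The following steps recover $\gamma$ a.e.\ in $\R^n$ from the measurements on $U$.
\begin{enumerate}
\item Compute $\gamma$ in $U$ from \eqref{eq:first}, and then $T_\gamma$ from \eqref{eq:second}.
\item Put $F_0=T_\gamma/c_{n,s}$ and compute all $F_\beta$ from \eqref{eq:recursion}.
\item Let $G\in L^1(\R^n)$ be the function with Fourier transform
\[
\widehat G(\xi)=\sum_{\beta\in\N_0^n}\frac{(-i\xi)^\beta}{\beta!}\,F_\beta(0).
\]
Then $\gamma(y)=|y|^{4s-2n}\,G(y/|y|^2)^2$ for a.e.\ $y\notin U$.
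\end{enumerate}
\end{corollary}

\begin{proof}
Step (1) is Lemma~\ref{lem:exterior}. The identities \eqref{eq:recursion} and \eqref{eq:kelvin} hold for every $g\in L_s$, and we apply them to $g=a$. Let $G$ be the function in \eqref{eq:kelvin}, extended by zero outside $B_{1/r}$. It is integrable and compactly supported, so $e^{-i\xi\cdot z}$ may be expanded under the integral defining $\widehat G$. This gives the series in (3). Finally, $a(y)=|y|^{2s-n}G(y/|y|^2)$ for $|y|>r$.
\end{proof}

The procedure uses derivatives of $T_\gamma$ of all orders, and we make no claim about its stability.

\begin{remark}[Unknown or unbounded domains]
The set $\Omega$ does not appear in \eqref{eq:first} or \eqref{eq:second}. Theorem~\ref{thm:main} therefore remains true if the two DN maps belong to different domains, with $W$ in the exterior of both. Moreover, the boundedness of $\Omega$ was used only in \eqref{eq:poincare}. If $\Omega$ lies in a slab of width $d$ with unit normal $e$, then \eqref{eq:poincare} holds with $c_\Omega=\lambda_0\int_{|h\cdot e|>d}k(h)\,dh$. So the theorem also holds for domains bounded in one direction, which is the setting of \cite{CRZ22,RZ24}.
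\end{remark}

\begin{thebibliography}{DRR26}

\bibitem[AP06]{AP06}
K.~Astala and L.~P\"aiv\"arinta.
Calder\'on's inverse conductivity problem in the plane.
\emph{Ann. of Math. (2)}, 163:265--299, 2006.

\bibitem[BS26]{BS26}
D.~Berger and R.~L. Schilling.
On the unique continuation principle for a class of translation invariant nonlocal operators.
arXiv:2604.02357, 2026.

\bibitem[Cal80]{Cal80}
A.~P. Calder\'on.
On an inverse boundary value problem.
In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem[Cov20]{Cov20}
G.~Covi.
Inverse problems for a fractional conductivity equation.
\emph{Nonlinear Anal.}, 193:111418, 2020.

\bibitem[CRZ22]{CRZ22}
G.~Covi, J.~Railo, and P.~Zimmermann.
The global inverse fractional conductivity problem.
arXiv:2204.04325, 2022.

\bibitem[CS07]{CS07}
L.~Caffarelli and L.~Silvestre.
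An extension problem related to the fractional Laplacian.
\emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem[DRR26]{DRR26}
M.~Dwivedi, J.~Railo, and A.~Rupp.
A finite element exterior-to-interior reconstruction in the fractional conductivity inverse problem.
arXiv:2610.10484, 2026.

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13:455--475, 2020.

\bibitem[IM20]{IM20}
J.~Ilmavirta and K.~M\"onkk\"onen.
Unique continuation of the normal operator of the X-ray transform and applications in geophysics.
\emph{Inverse Problems}, 36:045014, 2020.

\bibitem[Isa90]{Isa90}
V.~Isakov.
\emph{Inverse Source Problems}.
Mathematical Surveys and Monographs 34. American Mathematical Society, 1990.

\bibitem[Lin26]{Lin26}
Y.-H. Lin.
Recovering stable kernels from exterior measurements.
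arXiv:2606.06427, 2026.

\bibitem[Rie38]{Rie38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem[R\"ul15]{Rul15}
A.~R\"uland.
Unique continuation for fractional Schr\"odinger equations with rough potentials.
\emph{Comm. Partial Differential Equations}, 40:77--114, 2015.

\bibitem[RZ24]{RZ24}
J.~Railo and P.~Zimmermann.
Low regularity theory for the inverse fractional conductivity problem.
\emph{Nonlinear Anal.}, 239:113418, 2024. arXiv:2208.11465.

\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann.
A global uniqueness theorem for an inverse boundary value problem.
\emph{Ann. of Math. (2)}, 125:153--169, 1987.

\bibitem[UZ26]{UZ26}
G.~Uhlmann and P.~Zimmermann.
Fractional Calder\'on problem with $L^\infty$-conductivities.
arXiv:2610.17524, 2026.

\end{thebibliography}

\end{document}
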